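\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}

\title{An elementary determination of the strong Lefschetz elements
of coinvariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maeno, Numata and Wachi that
the strong Lefschetz elements of the coinvariant ring of a finite Coxeter
group are the linear forms fixed by no reflection. The proof treats all
types at once, H$_4$ included, and covers the parabolic invariants.
Apart from textbook facts on reflection groups and their invariants,
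it uses only linear algebra and calculus.
\end{abstract}

\section{Introduction}

Consider a finite Coxeter group $W$ of rank $n$ in its reflection
representation $V=\RR^n$. Its {\em coinvariant ring} $R$ is the quotient of
$\RR[V]$ by the ideal generated by the homogeneous invariants of positive
degree. Our first aim is an elementary proof of the following theorem.

\begin{theorem}\label{thm:full}
For every finite Coxeter group $W$, the strong Lefschetz elements of $R$
are exactly those $\ell\in R_1$ which no reflection of $W$ fixes.
\end{theorem}

The same argument applies to the subring $R^{W_S}$ of invariants of the
subgroup $W_S$ generated by a set $S$ of simple reflections.
Theorem~\ref{thm:full} is the case $S=\emptyset$ of the next statement.

\begin{theorem}\label{thm:partial}
For every finite Coxeter group $W$ and every $S$, the strong Lefschetz
elements of $R^{W_S}$ are exactly those $\ell\in R^{W_S}_1$ which no
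reflection outside $W_S$ fixes.
\end{theorem}

The terminology is the usual one.

\begin{definition}
Let $A=\bigoplus_{k=0}^m A_k$ be a graded algebra with $A_m\ne0$ and
$\dim A_k=\dim A_{m-k}$. We call $\ell\in A_1$ a
{\em strong Lefschetz element} if $\ell^{m-2k}$ multiplies $A_k$
bijectively onto $A_{m-k}$ whenever $0\le 2k\le m$.
\end{definition}

Maeno, Numata and Wachi \cite{MNW} proved Theorem~\ref{thm:full} for groups
without a component of type H$_4$, and Theorem~\ref{thm:partial} for Weyl
groups. They used the Hard Lefschetz Theorem on flag varieties for Weyl
groups, Schubert calculus for dihedral groups, and a computer calculation
for H$_3$. The existence of a strong Lefschetz element is treated in
\cite{NW} for H$_4$ and, type by type, in \cite{McD}. A uniform proof of
Theorem~\ref{thm:full} results from the Hodge theory of Soergel bimodules of
Elias and Williamson \cite[Theorem~1.3]{EW}, which Patimo
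\cite[Theorem~5.1]{Pat} extended to the parabolic setting. That route
establishes Soergel's conjecture along the way, and it depends on Soergel's
categorification of the Hecke algebra and on Rouquier complexes.
Thus the statements above are known, and our contribution is the proof.
It needs no Hodge theory, no Soergel bimodules, no classification and
no computer.

We regard $R$ as the associated graded ring of the functions on a
$W$-orbit, and we pair such functions using a signed weight multiplied by
$e^{t\ell}$. A normalized product $\delta(t)$ of Gram determinants has the
property that $\ell$ is a strong Lefschetz element if $\delta(0)\ne0$.
The key observation is that $|\delta(t)|e^{-Ct^2}$ is non-increasing, for an
explicit $C$, provided the pairings have the expected signatures. In a
continuous family these signatures therefore persist as long as $\delta(t)$
stays nonzero for {\em large} $t$, where a single exponential dominates.
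We start from the vertices of a cube, deform them into a set of galleries,
and then pass from the galleries to their endpoints.

Several ingredients come from earlier work. Following signatures through a
deformation is the method of McMullen \cite{McM}, also used in \cite{EW}.
Lemma~\ref{lem:toda} is the computation which links orthogonal polynomials
to the Toda lattice (see \cite{AM}, e.g.), and
Equation~(\ref{eq:square}) is modelled on the formula of Ward and Prasad
\cite{Ward,Pra} for the length of the Higgs field of a monopole.
Lemma~\ref{lem:descent} does the job of a decomposition theorem; a general
result of that kind is due to Amini, Huh and Larson \cite{AHL}. Our weighted
galleries imitate the fixed point formula on a Bott--Samelson variety
\cite{BS}. The divisibility in Lemma~\ref{lem:fold} is of the kind found by
H\"arterich \cite{Har}, and the dimension count there follows Guillemin and
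Zara \cite{GZ}. No result of these papers is assumed.

Section~\ref{sec:ring} lists the standard facts that we do assume, and
Section~\ref{sec:nec} derives the necessary condition from them.
Section~\ref{sec:filtered} contains the linear algebra, which is applied to
galleries in Section~\ref{sec:gallery}. The sufficient condition follows in
Section~\ref{sec:suff}.

\section{Coinvariant rings and functions on an orbit}\label{sec:ring}

We identify $R_1=V^*$ with $V$ by an invariant inner product $(\,,\,)$, and
take all roots of length one. A vector is {\em dominant} if its inner
product with every positive root is nonnegative. Let $W_\ell$ be the
stabilizer of $\ell\in V$, and let $N$ and $N_\ell$ be the numbers of
reflections in $W$ and $W_\ell$. We use the following facts; see
\cite[Chapters 1 and 3]{Hum} for (a)--(c) and \cite{BH} for (d).

\begin{enumerate}
\item[(a)] The reflection in a simple root $\alpha$ changes the sign of no
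root other than $\pm\alpha$. The longest element $w_0$ satisfies
$l(ww_0)=N-l(w)$, where $l$ is the length.
\item[(b)] Each $W$-orbit in $V$ contains a dominant vector. If $\ell$ is
dominant, then $W_\ell$ is generated by simple reflections, and the maximum
length of its elements is $N_\ell$. In particular every stabilizer is
generated by reflections.
\item[(c)] Suppose that $W'\subset W$ is generated by reflections and
contains $N'$ of them. Then $\RR[V]^{W'}$ is a polynomial ring on $n$
homogeneous generators, whose degrees satisfy $\prod d_i'=\#W'$ and
$\sum(d_i'-1)=N'$.
\item[(d)] Let $A$ be a finite-dimensional quotient of a polynomial ring in
$n$ variables of positive degrees $d_i'$ by $n$ homogeneous elements of
positive degrees $d_i$. Then $\dim A=\prod d_i/d_i'$, the top degree is
$m=\sum(d_i-d_i')$, and the pairings $A_k\times A_{m-k}\to A_m\simeq\RR$
are perfect (Poincar\'e duality).
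\end{enumerate}

\begin{proposition}\label{prop:orbit}
Let $W'$ be as in {\rm(c)}. Then $R^{W'}$ satisfies Poincar\'e duality with
top degree $N-N'$. Let $v\in V$ have trivial stabilizer, let $Y$ be the set
of $W'$-orbits in $Wv$, and let $F_k(Y)$ be the space of functions on $Y$
given by $W'$-invariant polynomials of degree at most $k$. Then restriction
induces an isomorphism $R^{W'}\simeq\bigoplus_k F_k(Y)/F_{k-1}(Y)$.
\end{proposition}

\begin{proof}
Averaging over $W'$ shows that $R^{W'}$ is the quotient of $\RR[V]^{W'}$ by
the $n$ basic invariants of $W$. So (c) and (d) give the first assertion,
and $\dim R^{W'}=\#W/\#W'=\#Y$. The basic invariants are constant on $Y$,
hence the map is well defined and surjective. By interpolation and
averaging, every function on $Y$ lies in some $F_k(Y)$. Thus the target
also has dimension $\#Y$.
\end{proof}

\section{The necessary condition}\label{sec:nec}

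\begin{theorem}\label{thm:nec}
If $\ell\in R_1^{W_S}$ is fixed by a reflection outside $W_S$, then $\ell$
is not a strong Lefschetz element of $R^{W_S}$.
\end{theorem}

\begin{proof}
The group $W_\ell$ has more reflections than $W_S$. By
Proposition~\ref{prop:orbit}, the top degree $m$ of $R^{W_S}$ exceeds that
of $R^{W_\ell}$. Since $\ell^m\in R^{W_\ell}$, we get $\ell^m=0$.
\end{proof}

\section{Gram determinants on filtered sets}\label{sec:filtered}

Coxeter groups play no role in this section.

\begin{definition}
A {\em filtered set of dimension $m$} is a finite set $X$ together with a
nowhere vanishing {\em weight} $c:X\to\RR$ and spaces of functions
\[
0=F_{-1}\subset F_0=\RR\cdot1\subset F_1\subset\dots\subset
F_m=F_{m+1}=\dots=\RR^X
\]
such that $F_iF_j\subset F_{i+j}$, the functional
$\int f=\sum_{x\in X}c(x)f(x)$ vanishes on $F_{m-1}$, and the numbers
$b_k=\dim F_k/F_{k-1}$ satisfy $b_k=b_{m-k}$.
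We put $\gr X=\bigoplus_kF_k/F_{k-1}$.

For $\mu\in F_1$, let $Q_\mu(f,g)=\int fge^\mu$, and let $H_k$ be the
$Q_\mu$-orthogonal of $F_{k-1}$ in $F_k$. We call $\mu$ {\em positive} if
$(-1)^kQ_\mu$ is positive definite on $H_k$ for all $k$. We call $\mu$
{\em ample} if $t\mu$ is positive for all $t>0$.
\end{definition}

By induction on $k$, the function $\mu$ is positive if and only if each
$Q_\mu|_{F_k}$ is nondegenerate of signature $\sum_{i\le k}(-1)^ib_i$.
In that case $F_k=H_0\oplus\dots\oplus H_k$.

Fix functions $f_i$ and integers $k_i$ such that the $f_i$ with $k_i\le k$
form a basis of $F_k$ for every $k$. We identify a function $a$ with the
operator of multiplication by $a$, so that $\tr a=\sum_xa(x)$. Put
\[
\tau_k(\mu)=\det\bigl(Q_\mu(f_i,f_j)\bigr)_{k_i,k_j\le k},
\qquad
\tau(\mu)=e^{-\frac m2\tr\mu}\prod_{k=0}^{m-1}\tau_k(\mu).
\]
The form $Q_\mu$ is always nondegenerate on $F_m=\RR^X$. Hence the
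signatures above are locally constant wherever $\tau\ne0$.

Because $\int$ vanishes on $F_{m-1}$, the entries of the matrix
\[
G_k(t)=\Bigl(t^{k_i+k_j-m}\int f_if_je^{t\mu}\Bigr)_{k_i,k_j\le k}
\]
are everywhere convergent power series in $t$. So is
\begin{equation}\label{eq:delta}
\delta_\mu(t)=e^{-\frac{mt}2\tr\mu}\prod_{k=0}^{m-1}\det G_k(t)
=t^{-D}\tau(t\mu),
\end{equation}
where $D=\sum_k(m-k)(m-2k)b_k=\frac12\sum_k(m-2k)^2b_k$ by the symmetry of
the $b_k$. Note that $\delta_\mu(t)$ is jointly continuous in $t$, $\mu$,
$c$ and the $f_i$, including at $t=0$.

\subsection{The monotonicity formula}

Let $\mu$ be positive. We give $\RR^X$ the Euclidean inner product for
which the $H_k$ are orthogonal and which equals $(-1)^kQ_\mu$ on $H_k$.
We write $|f|$ for the length of a vector, and $\|T\|=(\tr T^*T)^{1/2}$ for
the Hilbert--Schmidt norm of an operator. For $a\in F_1$, let
$a_{ij}:H_j\to H_i$ be the blocks of the operator $a$, and let $\partial_a$
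denote differentiation in the direction $a$.

\begin{lemma}\label{lem:toda}
At a positive $\mu$, for every $a\in F_1$,
\begin{align}
\partial_a\log|\tau|&=\tfrac12\sum_k(m-2k)\tr a_{kk},\label{eq:first}\\
\partial_a^2\log|\tau|&=\tfrac12\Bigl(\tr (a^2)-\sum_k\|a_{kk}\|^2\Bigr)
=\tfrac14\bigl(\tr (a^2)-\|a\|^2\bigr).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The operator $a$ is self-adjoint for $Q_\mu$ and maps $F_j$ into $F_{j+1}$.
Therefore $a_{ji}=(-1)^{i+j}a_{ij}^*$, and $a_{ij}=0$ for $|i-j|>1$. With
$A=\sum_k\|a_{k+1,k}\|^2$ and $B=\sum_k\|a_{kk}\|^2$, this gives
\[
\tr (a^2)=B-2A,\qquad \|a\|^2=B+2A.
\]
Let $P$ be the orthogonal projection onto $F_k$. Then
$\tau_k(\mu+za)/\tau_k(\mu)=\det(Pe^{za}|_{F_k})$, and the logarithm of this
determinant is
\[
z\tr(PaP)+\tfrac12z^2\tr\bigl(Pa(1-P)aP\bigr)+O(z^3).
\]
The two traces equal $\sum_{i\le k}\tr a_{ii}$ and $-\|a_{k+1,k}\|^2$.
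Summing over $k<m$ and including the factor $e^{-\frac m2\tr\mu}$, we obtain
(\ref{eq:first}) and $\partial_a^2\log|\tau|=-A$, which is
(\ref{eq:second}).
\end{proof}

\begin{proposition}\label{prop:mono}
Let $\mu$ be ample. Then $|\delta_\mu(t)|\,e^{-t^2\tr(\mu^2)/12}$ is
non-increasing on $[0,\infty)$. Moreover $\delta_\mu(0)\ne0$, and the class
of $\mu$ is a strong Lefschetz element of $\gr X$.
\end{proposition}

\begin{proof}
For $t>0$ put $\phi(t)=\log|\delta_\mu(t)|=\log|\tau(t\mu)|-D\log t$.
Lemma~\ref{lem:toda}, applied at $t\mu$ with $a=\mu$, gives
\begin{align}
(t^2\phi')'
&=\frac{t^2}2\Bigl(\tr(\mu^2)-\sum_k\|\mu_{kk}\|^2\Bigr)
+t\sum_k(m-2k)\tr\mu_{kk}-D\notag\\
&=\frac{t^2}2\tr(\mu^2)
-\frac12\sum_k\bigl\|t\mu_{kk}-(m-2k)\,\mathrm{id}_{H_k}\bigr\|^2
\;\le\;\frac{t^2}2\tr(\mu^2).\label{eq:square}
\end{align}
Since $\delta_\mu$ is a nonzero analytic function, $\phi'$ has at most a
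simple pole at $0$, and $t^2\phi'\to0$ as $t\to0$. Integrating
(\ref{eq:square}) we find $\phi'(t)\le t\tr(\mu^2)/6$. This is the asserted
monotonicity, and it implies $\delta_\mu(0)\ne0$.

By (\ref{eq:delta}), each $G_k(0)$ with $k<m$ is invertible. Let $2k<m$,
and suppose that $f=\sum_{k_i=k}u_if_i$ satisfies
$\mu^{m-2k}f\in F_{m-k-1}$. For $k_j\le k$ we have
$\mu^{m-k-k_j}ff_j\in F_{m-1}$, and so
\[
\sum_{k_i=k}u_i\,G_k(0)_{ij}=\frac1{(m-k-k_j)!}\int\mu^{m-k-k_j}ff_j=0 .
\]
Hence all $u_i$ vanish. Thus $\mu^{m-2k}$ is injective on $(\gr X)_k$, and
it is bijective onto $(\gr X)_{m-k}$ because $b_k=b_{m-k}$.
\end{proof}

\subsection{Deformation and descent of ample functions}

\begin{lemma}\label{lem:deform}
Consider a family of filtered sets, with $X$ and the $k_i$ fixed, in which
$c$, the $f_i$ and a function $\mu_r\in F_1$ depend continuously on
$r\in[0,1]$. Assume that there is $t_0>0$ with $\tau(t\mu_r)\ne0$ for all
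$r$ and all $t\ge t_0$. If $\mu_0$ is ample, then so is $\mu_1$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $r$ for which $\mu_r$ is ample. If $r\in E$, then
$\delta_{\mu_r}$ has no zero on $[0,t_0]$ by Proposition~\ref{prop:mono}.
By compactness the same holds for all $r'$ near $r$. For these $r'$ we have
$\tau(t\mu_{r'})\ne0$ for every $t>0$, so the signatures do not change.
Thus $E$ is open.

If $r$ is a limit of points of $E$, then
$|\delta_{\mu_r}(t)|e^{-t^2\tr(\mu_r^2)/12}$ is a limit of non-increasing
functions. It is nonzero for $t\ge t_0$, hence for all $t\ge0$. For each
$t>0$, the signatures at $t\mu_r$ therefore agree with those at nearby
parameters in $E$. Thus $E$ is closed, and $E=[0,1]$.
\end{proof}

In the next lemma, functions on $Y$ are regarded as functions on $X$ by
composition with $\pi$.

\begin{lemma}\label{lem:descent}
Let $\pi:X\to Y$ be a map between filtered sets of the same dimension $m$,
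such that $F_k(Y)\subset F_k(X)$ for all $k$ and $\int_Xf=\int_Yf$ for all
$f\in\RR^Y$. Let $\ell\in F_1(Y)$ be injective on $Y$, and let
$\eta\in F_1(X)$. If $\ell+\varepsilon\eta$ is ample on $X$ for every
$\varepsilon>0$, then $\ell$ is ample on $Y$.
\end{lemma}

\begin{proof}
Determinants, traces and norms are taken on $X$.

\smallskip\noindent
{\bf Step 1: Two operators are bounded.}
Write $\tau(t\ell+z\eta)=z^qu(t,z)$, where $u$ is analytic and $u(t,0)$ is
not identically zero. Then
$\varepsilon^{-q}\delta_{\ell+\varepsilon\eta}(t)=t^{q-D}u(t,\varepsilon t)$.
Letting $\varepsilon\to0$ in Proposition~\ref{prop:mono}, we see that
$t^{q-D}|u(t,0)|e^{-t^2\tr(\ell^2)/12}$ is non-increasing for $t>0$.
If it had a zero, it would vanish on a half-line, which analyticity forbids.
So $u(t,0)\ne0$ for all $t>0$.

Now fix $t>0$. We use the norms defined by the positive function
$\mu=t\ell+z\eta$, and let $z\downarrow0$. By (\ref{eq:second}),
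\[
\|\ell\|^2=\tr(\ell^2)-4\,\partial_t^2\log|u|,\qquad
\|z\eta\|^2=z^2\tr(\eta^2)+4q-4z^2\,\partial_z^2\log|u|,
\]
and both quantities stay bounded.

\smallskip\noindent
{\bf Step 2: For $f\in\RR^Y$, the length $|f|$ is bounded and
$|f-fe^{-z\eta}|\to0$.}
As $\ell$ is injective, $f$ is a fixed polynomial in $\ell$, so $\|f\|$ is
bounded. The function $h(z)=\int_Xe^\mu=|1|^2$ is analytic at $z=0$. Hence
$|f|\le\|f\|\,|1|$ is bounded. The $H_0$-component of $\eta$ is the constant
$h'/h$, and $Q_\mu(\eta,\eta)=h''$. Therefore
\[
|z\eta|^2=z^2\bigl(2h'^2/h-h''\bigr),
\]
which tends to $0$ because $zh'/h$ is bounded. The exponential series now
gives $|f-fe^{-z\eta}|\le\|f\|\,e^{\|z\eta\|}\,|z\eta|\to0$.

\smallskip\noindent
{\bf Step 3: The function $t\ell$ is positive on $Y$.}
Let $0\ne f\in F_k(Y)$ be $Q_{t\ell}$-orthogonal to $F_{k-1}(Y)$. For the
nondegenerate form $Q_0$ on $\RR^Y$, the orthogonal of $F_{k-1}(Y)$ contains
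$F_{m-k}(Y)$ and has the same dimension. Hence
$fe^{t\ell}\in F_{m-k}(Y)\subset F_{m-k}(X)$, and so $fe^{-z\eta}$ is
$Q_\mu$-orthogonal to the whole of $F_{k-1}(X)$. The orthogonal projection
$\bar f$ of $f$ onto $F_{k-1}(X)$ is thus also that of $f-fe^{-z\eta}$.
By Step~2, $|\bar f|\to0$.

Choose $g\in\RR^Y$ with $Q_{t\ell}(f,g)\ne0$. Since
$|Q_\mu(f,g)|\le|f|\,|g|$ and $|g|$ is bounded, $|f|$ stays away from $0$.
Finally $f-\bar f\in H_k$, so that
\[
(-1)^kQ_\mu(f,f)\ge|f-\bar f|^2-|\bar f|^2=|f|^2-2|\bar f|^2 .
\]
In the limit we obtain $(-1)^kQ_{t\ell}(f,f)>0$.
\end{proof}

\section{The filtered set of galleries}\label{sec:gallery}

Throughout this section we fix a dominant vector $\ell$, a vector $v$ in
the open fundamental chamber, and simple roots $\alpha_1,\dots,\alpha_m$,
with repetitions allowed. Let $s_j$ be the reflection in $\alpha_j$.

\subsection{From the cube to the galleries}

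A {\em gallery} is a sequence $g_0=1,g_1,\dots,g_m$ in $W$ with
$g_j\in\{g_{j-1},s_jg_{j-1}\}$. Let $\sigma_j=\pm1$ be the sign of the root
$\beta_j=g_j^{-1}\alpha_j$. The two choices for $g_j$ give opposite roots
$\beta_j$, so the sign vector $\sigma$ identifies the set of galleries with
$X=\{\pm1\}^m$. For $p\in V$ put
\[
y_j(\sigma,p)=(\alpha_j,g_jp)=(\beta_j,p).
\]
For either choice of $g_j$ we have $y_j=\pm(\alpha_j,g_{j-1}p)$ and
$g_jp=g_{j-1}p+\bigl(y_j-(\alpha_j,g_{j-1}p)\bigr)\alpha_j$. By induction
there are linear maps $L_j$, independent of the gallery, with
\begin{equation}\label{eq:linear}
g_jp=L_j(p,y_1,\dots,y_j).
\end{equation}

For $r\in[0,1]$, define functions $x_1,\dots,x_m$ on $X$ recursively by
\begin{equation}\label{eq:x}
x_j=\sigma_j\sqrt{1-r+r\bigl(\alpha_j,L_{j-1}(v,x_1,\dots,x_{j-1})\bigr)^2}.
\end{equation}
Thus $x_j=\sigma_j$ for $r=0$, and $x_j=y_j(\sigma,v)$ for $r=1$. Each $x_j$
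is continuous in $r$ and never zero, and its absolute value depends only on
$r$ and $\sigma_1,\dots,\sigma_{j-1}$. Let $F_k$ consist of the polynomials
of degree at most $k$ in the $x_j$, and put $c=1/(x_1\cdots x_m)$.

\begin{lemma}
For every $r$, these data make $X$ a filtered set of dimension $m$. The
monomials $x_I=\prod_{j\in I}x_j$ with $I\subset\{1,\dots,m\}$ and
$\#I\le k$ form a basis of $F_k$.
\end{lemma}

\begin{proof}
By (\ref{eq:x}), $x_j^2$ is a polynomial of degree at most two in the
earlier variables, so these monomials span $F_k$. The $x_j$ separate the
$2^m$ points of $X$. Hence the $2^m$ monomials $x_I$ span $\RR^X$ and form a
basis, and $b_k=\binom mk$. If $\#I<m$, let $j$ be the largest index outside
$I$. Then $cx_I=\prod_{i\notin I}x_i^{-1}$ changes sign with $\sigma_j$, and
so $\int x_I=0$.
\end{proof}

We take the $x_I$ as our basis $f_i$. We also write $\ell$ for the function
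$\sigma\mapsto(\ell,g_mv)$ on $X$. For $r=1$ it lies in $F_1$, by
(\ref{eq:linear}).

\subsection{Triangular orders}

Let $\ind\sigma$ be the number of negative entries of $\sigma$. We call a
total order $\prec$ on $X$ {\em triangular} if for every $\sigma$ there is
$\xi_\sigma\in F_{\ind\sigma}$ which is nonzero at $\sigma$ and vanishes at
all $\sigma'\succ\sigma$. For every $r$ the lexicographic order, in which
the first differing entry decides, is triangular. Indeed we can take
\[
\xi_\sigma=\prod_{j:\,\sigma_j=-1}\bigl(x_j+x_j(\sigma)\bigr).
\]
The dominance of $\ell$ provides a second triangular order.

\begin{lemma}\label{lem:fold}
Let $\prec$ order $X$ by increasing values of $\ell$, with ties broken
lexicographically. Then $\prec$ is triangular for $r=1$.
\end{lemma}

\begin{proof}
Let $\mathcal M_k$ be the space of functions on $X\times V$ given by
homogeneous polynomials of degree $k$ in $(p,y_1,\dots,y_m)$. For a gallery
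$\sigma$ put $e_\sigma(p)=\prod_{j:\,\sigma_j=-1}(\beta_j,p)$. This
polynomial has degree $\ind\sigma$, and $e_\sigma(v)\ne0$.

\smallskip\noindent
{\bf Step 1: If $f\in\mathcal M_k$ and $f(\sigma',\cdot)=0$ for all
$\sigma'\succ\sigma$, then $e_\sigma$ divides $f(\sigma,\cdot)$.}
Fix a positive root $\beta$, with reflection $s_\beta$. Each index $j$ with
$\beta_j=\pm\beta$ starts a {\em block} of consecutive indices, which ends
just before the next such index, or at $m$ if there is none. At the start
$j$ of a block we have $g_js_\beta=s_jg_j$ and
$g_{j-1}s_\beta=s_jg_{j-1}$. Hence we obtain another gallery if we
{\em fold} any set of blocks, that is, replace $g_i$ by $g_is_\beta$ for all
$i$ in those blocks.

At the start $j$ of a block, $g_j\beta=\sigma_j\alpha_j$. At its other
indices $i$ we have $g_i\beta\ne\pm\alpha_i$, so by (a) the sign of the root
$g_i\beta$ is constant on the block. Let $B_1,\dots,B_q$ be the blocks on
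which this sign is negative. Then $q$ is the multiplicity of the factor
$(\beta,p)$ in $e_\sigma$. For $u\in\{0,1\}^q$, let $\sigma^u$ be the gallery
obtained by folding the blocks $B_\nu$ with $u_\nu=1$.

If $u\ne0$, then $\sigma^u$ is lexicographically greater than $\sigma$,
since the first entry to change goes from $-1$ to $+1$. The value of $\ell$
changes only if $m$ lies in a folded block. In that case $g_m\beta$ is a
negative root, and the change is $-2(\beta,v)(\ell,g_m\beta)\ge0$. Thus
$\sigma^u\succ\sigma$ for $u\neq0$, and therefore
\[
f(\sigma,p)=\sum_u(-1)^{u_1+\dots+u_q}f(\sigma^u,p).
\]
For $i\in B_\nu$ we have
$y_i(\sigma^u,p)=y_i(\sigma,p)-2u_\nu(\beta,p)(\alpha_i,g_i\beta)$, and the
other $y_i$ do not depend on $u$. So $f(\sigma^u,p)$ is a fixed polynomial
in $p$ and the $q$ products $u_\nu\cdot(\beta,p)$. The alternating sum
removes every monomial in which one of these products is absent. Hence
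$(\beta,p)^q$ divides $f(\sigma,p)$. Distinct positive roots give coprime
linear forms, so Step~1 follows.

\smallskip\noindent
{\bf Step 2: Counting dimensions.}
Let $U_{\sigma,k}$ be the space of polynomials $f(\sigma,\cdot)$, where $f$
is as in Step~1. These spaces are the successive quotients of a filtration
of $\mathcal M_k$, and
$U_{\sigma,k}\subset e_\sigma\RR[V]_{k-\ind\sigma}$. On the other hand, the
monomials $\prod_{j\in I}y_j$ are linearly independent over $\RR[V]$,
because the square matrix of their values on $X$ is invertible at $p=v$.
Hence
\[
\sum_I\dim\RR[V]_{k-\#I}\le\dim\mathcal M_k
=\sum_\sigma\dim U_{\sigma,k}\le\sum_\sigma\dim\RR[V]_{k-\ind\sigma}.
\]
The outer sums coincide, so $U_{\sigma,k}=e_\sigma\RR[V]_{k-\ind\sigma}$.
For $k=\ind\sigma$ we may therefore choose $f$ as in Step~1 with
$f(\sigma,\cdot)=e_\sigma$. Then $\xi_\sigma=f(\cdot,v)$ has the required
properties.
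\end{proof}

\subsection{Ample functions on the galleries}

Put $\eta_r=\sum_jK^{m-j}x_j$. The absolute values of the $x_j$ lie between
two positive constants, uniformly in $r$. So we can fix $K>0$ large enough
that $\eta_r$ is strictly increasing in the lexicographic order for every
$r\in[0,1]$.

\begin{proposition}\label{prop:gallery}
For $r=1$ and every $\varepsilon>0$, the function $\ell+\varepsilon\eta_1$
is ample on $X$.
\end{proposition}

\begin{proof}
Let $X_k=\{\sigma\;;\;\ind\sigma\le k\}$, so that $\#X_k=\dim F_k$. The
Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\tau_k(t\mu)=\sum_{Z\subset X,\ \#Z=\#X_k}
M_Z^2\,\Bigl(\prod_{\sigma\in Z}c(\sigma)\Bigr)\,e^{t\mu(Z)},
\end{equation}
where $M_Z=\det(x_I(\sigma))_{\#I\le k,\,\sigma\in Z}$ and
$\mu(Z)=\sum_{\sigma\in Z}\mu(\sigma)$. For any triangular order $\prec$,
the $\xi_\sigma$ with $\sigma\in X_k$ form another basis of $F_k$. Expanding
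the minors in this basis, we see that $M_{X_k}\ne0$, and that $M_Z\ne0$
only if
\begin{equation}\label{eq:match}
\text{there is a bijection $\psi:X_k\to Z$ with
$\psi(\sigma)\preceq\sigma$ for all $\sigma$.}
\end{equation}

\smallskip\noindent
{\bf Step 1: $\eta_0$ is ample for $r=0$.}
Put $t_j=tK^{m-j}$ with $t>0$. The form $Q_{t\eta_0}$ is a tensor product of
$m$ forms on $\RR^{\{\pm1\}}$. In the $j$th factor, $1$ and $x_j-\coth t_j$
are orthogonal, with squares $2\sinh t_j>0$ and $-2/\sinh t_j<0$. Hence the
products $\prod_{j\in I}(x_j-\coth t_j)$ with $\#I=k$ form an orthogonal
basis of $H_k$, and their squares have sign $(-1)^k$.

\smallskip\noindent
{\bf Step 2: $\eta_1$ is ample for $r=1$.}
For the lexicographic order, condition (\ref{eq:match}) does not depend on
$r$. It implies $\eta_r(Z)<\eta_r(X_k)$ for all $r$ unless $Z=X_k$. By
compactness of $[0,1]$, the term $Z=X_k$ dominates (\ref{eq:CB}) for
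$\mu=\eta_r$ as $t\to\infty$, uniformly in $r$. So Lemma~\ref{lem:deform}
applies.

\smallskip\noindent
{\bf Step 3: $\ell+\varepsilon\eta_1$ is ample for $r=1$.}
Suppose that $M_Z\ne0$ and $Z\ne X_k$. Then $\eta_1(Z)<\eta_1(X_k)$ as in
Step~2. Also $\ell(Z)\le\ell(X_k)$, by (\ref{eq:match}) for the order of
Lemma~\ref{lem:fold}. So the term $Z=X_k$ dominates (\ref{eq:CB}) uniformly
for $\mu$ on the segment from $\eta_1$ to $\ell+\varepsilon\eta_1$. We apply
Lemma~\ref{lem:deform} to this segment, keeping the filtered set fixed.
\end{proof}

\section{The sufficient condition}\label{sec:suff}

\begin{theorem}\label{thm:suff}
Every $\ell\in R_1$ is a strong Lefschetz element of $R^{W_\ell}$.
\end{theorem}

\begin{proof}
The statement is invariant under $W$, so we may assume that $\ell$ is
dominant. Choose $v$ in the open fundamental chamber such that $(\cdot,v)$
separates the points of $W\ell$. Let $Y$ and $F_k(Y)$ be as in
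Proposition~\ref{prop:orbit} for $W'=W_\ell$, and put $m=N-N_\ell$. Since
$(\ell,wv)=(w^{-1}\ell,v)$, the function $\ell\in F_1(Y)$ is injective.

By (a) and (b), the minimum length in the coset $W_\ell w_0$ is $m$. Write
an element of this length as a product $s_m\cdots s_1$ of simple
reflections. Let $X$ be the corresponding filtered set of galleries, with
$r=1$, and define $\pi:X\to Y$ by $\pi(\sigma)=W_\ell g_mv$. By
(\ref{eq:linear}), composition with $\pi$ sends $F_k(Y)$ into $F_k(X)$. We
give each point of $Y$ the total weight of its fibre. Then
$\int_Yf=\int_Xf\circ\pi$, and in particular $\int_Y$ vanishes on
$F_{m-1}(Y)$.

We check that these weights are nonzero. A gallery ending in $W_\ell w_0$
must use all $m$ letters. So the fibre over $W_\ell w_0v$ is a single point,
and $\int_Y\ne0$. The kernel of $\int_Y$ is therefore the hyperplane
$F_{m-1}(Y)$. Let $f$ be the indicator function of a point of $Y$, and let
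$k$ be minimal with $f\in F_k(Y)$. Poincar\'e duality
(Proposition~\ref{prop:orbit}) yields $g\in F_{m-k}(Y)$ with
$fg\notin F_{m-1}(Y)$. Then $\int_Yfg\ne0$, so the point has nonzero weight.

Thus $Y$ is a filtered set of dimension $m$, and
$\gr Y\simeq R^{W_\ell}$. By Proposition~\ref{prop:gallery} and
Lemma~\ref{lem:descent}, $\ell$ is ample on $Y$. By
Proposition~\ref{prop:mono}, it is a strong Lefschetz element.
\end{proof}

Suppose finally that $\ell\in R_1^{W_S}$ is fixed by no reflection outside
$W_S$. Since $W_\ell$ is generated by reflections, $W_\ell=W_S$. Hence
Theorems~\ref{thm:nec} and \ref{thm:suff} together give
Theorem~\ref{thm:partial}, and with it Theorem~\ref{thm:full}.

\end{document}
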